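# A short proof of shock–rarefaction stability for the relaxed compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guan and Hu that a weak shock profile superposed with a weak rarefaction is asymptotically stable for the one-dimensional Navier–Stokes equations with Maxwell's law. The main point is to add one explicit nonlocal term to the weighted relative entropy. The $L^2$ estimate then closes by itself, with no derivative of the perturbation on either side. One linear energy estimate completes the proof. All a priori bounds are uniform in the relaxation time.

## 1. Introduction

Consider, for $t>0$ and $x\in\mathbb R$,
$$v_t-u_x=0,\qquad u_t+p(v)_x=\Pi_x,\qquad \tau\Pi_t+v\Pi=\mu u_x, \tag{1}$$
where $\mu,\tau>0$ and $p(v)=v^{-\gamma}$ with $\gamma>1$. We use only that $p$ is smooth, $p'<0$ and $p''>0$.

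Fix $(v_+,u_+)$ with $v_+>0$. Let $(v_m,u_m)$ be joined to $(v_+,u_+)$ by a 2-shock of the $p$-system, with speed $\sigma$. Let $(v_-,u_-)$ be joined to $(v_m,u_m)$ by a 1-rarefaction $(v^r,u^r)(x/t)$. The wave strengths are
$$\delta=v_+-v_m\ge0,\qquad \delta_R=v_m-v_-\ge0 .$$
Let $(V,U,S)$ be the travelling wave of (1) from $(v_m,u_m,0)$ to $(v_+,u_+,0)$. Let $(v^R,u^R)$ be the smoothed rarefaction defined in §2.2, and put $\Pi^R=\mu u^R_x/v^R$.

Given a shift $X(t)$, we evaluate $V,U,S$ and their derivatives at $\xi=x-\sigma t-X(t)$. The reference wave and the perturbation are
$$(\tilde v,\tilde u,\tilde\Pi)=(V+v^R-v_m,\;U+u^R-u_m,\;S+\Pi^R),\qquad (\phi,\psi,Q)=(v-\tilde v,\;u-\tilde u,\;\Pi-\tilde\Pi).$$

**Theorem.** *There are $\delta_0,\varepsilon_0,C>0$, depending only on $p,\mu,v_+$, with the following property. Let $0<\tau\le1$ and $\delta+\delta_R\le\delta_0$, and let the initial data satisfy*
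$$\sum_\pm\|(v_0-v_\pm,u_0-u_\pm)\|_{L^2(\mathbb R_\pm)}+\|(v_{0x},u_{0x})\|_{H^1}+\sqrt\tau\,\|\Pi_0\|_{H^2}<\varepsilon_0. \tag{2}$$
*Then (1) has a unique global solution. There is a shift $X\in C^1[0,\infty)$ such that $(\phi,\psi,Q)\in C([0,\infty);H^2)$ and*
$$\sup_{t\ge0}\|(\phi,\psi,\sqrt\tau Q)\|_{H^2}^2+\int_0^\infty\Big(\delta\dot X^2+\|(\phi_x,\psi_x)\|_{H^1}^2+\|Q\|_{H^2}^2\Big)dt\le C\Big(\|(\phi,\psi,\sqrt\tau Q)(0)\|_{H^2}^2+\delta_R^{1/2}\Big). \tag{3}$$
*As $t\to\infty$, we have $\dot X(t)\to0$ and*
$$\Big\|(v,u,\Pi)-\Big(V+v^r-v_m,\;U+u^r-u_m,\;S+\mu\frac{(u^r)_x}{v^r}\Big)\Big\|_{L^\infty}\to0. \tag{4}$$

This is Theorem 1.1 of Guan and Hu [1], together with a uniform estimate as in their Proposition 3.1. The statements differ in three respects.

- Their additional condition $\tau\le\inf\mu/|\sigma^2+p'(V)|$ is automatic when $\tau\le 1$ and $\delta_0$ is small.
- They print the $H^2$ assertion with the unsmoothed fan, which has corners and is not locally $H^2$. It must be read with a smoothed fan, as in their proof and as above.
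- They use a different equation for the shift. Section 7 shows that the asymptotic conclusions also hold for their shift, and recovers their relaxation limit.

### Previous proofs

For $\tau=0$, stability of this composite wave is due to Kang, Vasseur and Wang [2]. They use the method of $a$-contraction with shifts of Kang and Vasseur [3]. Meng [4] extended the result to general viscous systems, and Kwon, Meng and Vasseur [5] give a streamlined account for a single shock. These arguments apply a weighted Poincaré inequality to the viscous dissipation of a gradient. They do not cover (1), whose relative entropy dissipates $Q$ but no gradient.

The only earlier proof for (1) that I know is that of [1]. It imports the Poincaré step from [2], at the cost of a term $C\int\|\phi_x\|_{L^2}^2dt$ on the right of the $L^2$ estimate [1, Lemmas 4.1 and 4.4]. Three further estimates [1, Lemmas 4.5–4.7] are used to control that term. They depend in turn on the $L^2$ dissipation, so all four must be closed together. The later paper [6] follows the same scheme.

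### What is new

1. **A closed $L^2$ estimate.** We add to the weighted relative entropy a multiple of $\tau\int gQ$, where $g$ is the decaying primitive of $V'(\psi-\text{mean})$. The resulting estimate (Proposition 4) involves no derivative of the perturbation, and needs only $(\phi,\psi)$ to be small in $L^\infty$. For a single shock the functional is nonincreasing. The $H^2$ bound then follows from one linear estimate, which is never fed back.
2. **A simpler reference wave.** The shift velocity is a constant times a mean of $\psi$. The fan is smoothed by mollifying its two corners, so it is exactly constant for $x\ge0$. One short lemma then bounds the whole residual.

Beyond elementary analysis, we quote only the local theory of symmetric hyperbolic systems.

Several ingredients are borrowed. The weight and the use of a shift come from [3, 2]. The large fixed slope of the weight is as in Goodman [7] and in [5]. The added term is in the spirit of the modified entropies of Dolbeault, Mouhot and Schmeiser [8]. Lemma 3 is a classical Hardy inequality, dual to the Poincaré inequality of [3]; compare [9, Appendix B]. Smoothing a fan through its characteristic speed goes back to Matsumura and Nishihara [10]. The cross term in §5 is of Kawashima type [11].

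### Notation

Put
$$c=\sqrt{-p'(v_+)},\qquad \beta=\frac{p''(v_+)}{2c},\qquad \nu=\frac{\mu}{v_+}.$$
The norm $\|\cdot\|$ is that of $L^2(\mathbb R)$, and unmarked integrals are over $x\in\mathbb R$. The constants $C$ (large) and $\kappa>0$ (small), and those in $O(\cdot)$, depend only on $p,\mu,v_+$. We always assume $0<\tau\le1$ and that $\delta+\delta_R$ is small.

We write $f\prec b$ if $|\partial_x^jf|\le C_jb$ pointwise for every $j\ge0$. By Leibniz's rule, such bounds can be multiplied.

## 2. The reference wave

### 2.1. The shock

If $\delta=0$, take $(V,U,S)=(v_+,u_+,0)$ and $\sigma=c$. Otherwise $\sigma^2=(p(v_m)-p(v_+))/\delta$ and $\sigma=c+O(\delta)$. Put
$$h(V)=\sigma^2(v_m-V)+p(v_m)-p(V),\qquad q(V)=(V-v_m)(v_+-V).$$
The travelling wave equations reduce to
$$U=u_m-\sigma(V-v_m),\qquad S=-h(V),\qquad V'=\frac{Vh(V)}{\sigma(\mu+\tau h'(V))}. \tag{5}$$
The function $h$ vanishes at $v_m$ and $v_+$, and $h''=-p''$. Hence $h=(\tfrac12p''(v_+)+O(\delta))q$ and $h'=O(\delta)$ on $[v_m,v_+]$. So (5) has a unique solution with $V(0)=(v_m+v_+)/2$. It increases from $v_m$ to $v_+$ and satisfies
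$$V'=\big(\beta/\nu+O(\delta)\big)\,q(V). \tag{6}$$
Integrating (6) from $\xi=0$ gives
$$\min(V-v_m,\,v_+-V)\le\delta e^{-\kappa\delta|\xi|},\qquad 0<V'\le C\delta^2e^{-\kappa\delta|\xi|}. \tag{7}$$
Differentiating (5) gives
$$|V''|\le C\delta V',\qquad V',\,S\prec V',\qquad V-v_m\prec V-v_m. \tag{8}$$

### 2.2. The rarefaction

Parametrize the rarefaction curve as $(\hat v(w),\hat u(w))$ by the characteristic speed $w=-\sqrt{-p'(\hat v)}$. Then $\hat v'>0$ and $\hat u'=-w\hat v'$. The end states correspond to speeds $w_-\le w_m\le-c$, with $w_m-w_-\le C\delta_R$. The exact fan is $(\hat v,\hat u)(W(x/t))$, where
$$W(\omega)=\min\{\max\{\omega,w_-\},w_m\}.$$

Fix an even function $0\le\chi\in C_c^\infty(-1,1)$ of integral one, and set
$$s=t+\frac1{\delta_R},\qquad w(t,x)=\int\chi(y)\,W\Big(\frac xs-\frac y{\sqrt s}\Big)dy,\qquad (v^R,u^R)=(\hat v,\hat u)(w).$$
Let $\Gamma$ be the set of $x$ within distance $\sqrt s$ of one of the corners $w_-s$ and $w_ms$. Put
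$$R=s^{-3/2}\mathbf 1_\Gamma+w_x/s .$$
If $\delta_R=0$, take $w\equiv w_m$ and $R=0$.

**Lemma 1.** *We have $w=w_m$ for $x\ge0$ and $w=w_-$ for $x\le-Cs$. Moreover,*
$$0\le w_x\le \frac1s\le\delta_R,\qquad \frac c2w_x\le w_t\le Cw_x,\qquad \|w_x\|\le C\delta_R,\qquad \|R\|\le Cs^{-5/4}, \tag{9}$$
$$w_{xx},\quad w_{xt},\quad w_x^2,\quad w_xw_t,\quad w_t+ww_x\ \prec\ R. \tag{10}$$

*Proof.* The first assertion holds because $s^{-1/2}\le\sqrt{\delta_R}\le c$. With $\omega=x/s-y/\sqrt s$, we have
$$w_x=\frac1s\int\chi(y) W'(\omega)\,dy,\qquad w_t=-\frac1s\int\chi(y) W'(\omega)\Big(\omega+\frac y{2\sqrt s}\Big)dy .$$
Since $W'$ is the indicator of $(w_-,w_m)$, the pointwise bounds in (9) follow. The norm bounds follow from $\|w_x\|^2\le(w_m-w_-)/s$ and $|\Gamma|\le4\sqrt s$.

Next, write $w_x=s^{-1}\int_{y_m}^{y_-}\chi\,dy$, where $y_i=(x-w_is)/\sqrt s$. Here $\partial_xy_i=s^{-1/2}$ and $\partial_ty_i=-w_is^{-1/2}-y_i/(2s)$, and $\chi(y_i)$ vanishes off $\Gamma$. Differentiation gives $w_{xx},w_{xt}\prec R$. Together with (9), this gives $w_x^2,w_xw_t\prec R$.

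It follows that $(w_t+ww_x)_x\prec R$, so it remains to bound $w_t+ww_x$ itself. Off $\Gamma$, the function $W$ is affine on the averaging interval. As $\chi$ is even, $w=W(x/s)$ there, and $w_t+ww_x=0$. On $\Gamma$,
$$w_t+ww_x=\frac1s\int\chi(y) W'(\omega)\Big(w-\omega-\frac y{2\sqrt s}\Big)dy=O(s^{-3/2}),$$
because $|w-\omega|=|w-W(\omega)|\le2/\sqrt s$ wherever the integrand is nonzero. ∎

By (8)–(10),
$$\tilde v_x,\ \tilde u_x,\ \tilde\Pi\prec\Lambda:=V'+w_x+R,\qquad \|\Lambda\|+\|\Lambda\|_{L^\infty}\le C(\delta+\delta_R). \tag{11}$$

### 2.3. The residual

Substitute the reference wave into (1). The three equations hold up to the errors $r_1-\dot XV'$, $r_2-\dot XU'$ and $r_3-\tau\dot XS'$, where
$$\begin{aligned}
r_1&=\hat v'(w)(w_t+ww_x),\\
r_2&=\hat u'(w)(w_t+ww_x)-\Pi^R_x+\big(p'(\tilde v)-p'(V)\big)V'+\big(p'(\tilde v)-p'(v^R)\big)v^R_x,\\
r_3&=\tau\Pi^R_t+(v^R-v_m)S+(V-v_m)\Pi^R .
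\end{aligned}$$
Put $\rho(t)=\|(r_1,r_2,r_3)\|_{H^2}+\|R\|$.

**Lemma 2.** *If $X(0)=0$ and $\sigma+\dot X\ge c/2$ on $[0,T]$, then $\rho\le C\delta_R$ on $[0,T]$ and $\int_0^T\rho\,dt\le C\delta_R^{1/4}$.*

*Proof.* Since $\Pi^R$ is $w_x$ times a smooth function of $w$, (10) gives $\Pi^R_x,\Pi^R_t\prec R$. It also covers the terms containing $w_t+ww_x$.

Each of the four remaining terms is a factor $\prec1$ times one of $(w-w_m)V'$, $(w-w_m)S$ and $(V-v_m)w_x$. We have $w-w_m\prec\delta_R\mathbf 1_{x\le0}$, and $w_x=0$ for $x\ge 0$. Hence
$$r_i\prec R+\mathbf 1_{x\le0}\big(\delta_RV'+(V-v_m)w_x\big).$$
For $x\le0$ we have $\xi\le-|x|-ct/2$. Thus (7) and (9) give
$$\rho\le C\big(s^{-5/4}+\delta_R\,\delta e^{-\kappa\delta t}\big),$$
which implies both claims. ∎

## 3. The shift and the perturbation equations

Multiplying the equations (1) by $-p'(v)$, $1$ and $1/\mu$ makes the system symmetric hyperbolic. We use the standard local theorem [12]. Fix a smooth background that equals $(v_\pm,u_\pm,0)$ for $\pm x\ge1$. Suppose the data differ from it by an $H^2$ function and $\inf v_0>0$. Then there is a unique local solution whose difference from the background lies in $C_tH^2\cap C^1_tH^1$. It continues as long as this difference stays bounded in $H^2$ and $v$ stays bounded away from zero. Uniqueness in the Theorem refers to this class.

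Define the mean and variance across the shock by
$$\langle f\rangle=\frac1\delta\int V'f,\qquad \operatorname{Var}f=\langle f^2\rangle-\langle f\rangle^2,$$
with $\langle f\rangle=0$ if $\delta=0$. Define the shift by
$$\dot X=\frac{3\beta}{4c}\langle\psi\rangle,\qquad X(0)=0. \tag{12}$$
The right side is continuous in $t$. It is Lipschitz in $X$, because $u$ is bounded and $V''\in L^1$. So $X$ exists and is $C^1$ as long as the solution exists.

With $P=p(v)-p(\tilde v)$, the perturbation satisfies
$$\begin{aligned}
\phi_t-\psi_x&=f_1:=\dot XV'-r_1,\\
\psi_t+(P-Q)_x&=f_2:=-\sigma\dot XV'-r_2,\\
\frac\tau\mu Q_t+\frac Q\nu-\psi_x&=f_3:=\frac1\mu\big(\tau\dot XS'-r_3-\tilde\Pi\phi-(v-v_+)Q\big).
\end{aligned} \tag{13}$$

## 4. The closed $L^2$ estimate

For $f$ with $\langle f^2\rangle<\infty$, define
$$Gf(x)=\int_{-\infty}^xV'\,\big(f-\langle f\rangle\big)\,dx'.$$

**Lemma 3.** *We have $\|Gf\|^2\le\big(\frac\nu{2\beta}+C\delta\big)\,\delta\operatorname{Var}f$. In particular, $\|Gf\|^2\le C\delta\langle f^2\rangle\le C\delta^2\|f\|^2$.*

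*Proof.* We may assume $\delta>0$. Since $q_{VV}=-2$, integration by parts gives, for $g\in C_c^\infty(v_m,v_+)$,
$$0\le\int_{v_m}^{v_+}\Big(g_V-\frac{q_V}q\,g\Big)^2dV=\int_{v_m}^{v_+}\Big(g_V^2-\frac{2g^2}q\Big)dV .$$
By density and Fatou's lemma, $2\int g^2q^{-1}dV\le\int g_V^2\,dV$ for all $g\in H^1_0(v_m,v_+)$.

Regard $g=Gf$ as a function of $V$. It vanishes at both endpoints and $g_V=f-\langle f\rangle$, so $\int g_V^2\,dV=\delta\operatorname{Var}f$. Finally, $dV/q=(\beta/\nu+O(\delta))\,dx$ by (6). ∎

Define the relative entropy and the weight by
$$\eta=\frac{\psi^2}2+H+\frac{\tau Q^2}{2\mu},\qquad H=\int_{\tilde v}^v\big(p(\tilde v)-p(y)\big)dy,\qquad a=1+K(V-v_m),\qquad K=\frac{22\beta}c .$$
With $g=G\psi$, our functional and its dissipation are
$$E=\int a\eta+\frac{3\beta\tau}\mu\int gQ,\qquad D=\|Q\|^2+\delta\langle\phi^2+\psi^2\rangle+\int w_x\phi^2 .$$

**Proposition 4.** *Suppose that $\delta+\delta_R+\|(\phi,\psi)\|_{L^\infty}\le\theta$ on $[0,T]$, where $\theta$ is sufficiently small. Then $E$ is comparable to $\|(\phi,\psi,\sqrt\tau Q)\|^2$, and*
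$$E'+\kappa D\le C\rho\sqrt E+C\rho^2. \tag{14}$$
*Consequently,*
$$\sup_{[0,T]}E+\int_0^TD\,dt\le C\big(E(0)+\delta_R^{1/2}\big). \tag{15}$$

The idea is as follows. The shock produces one bad term, essentially $\beta\delta\langle\psi^2\rangle$. The term $\int gQ$ supplies $-\frac32\beta\delta\operatorname{Var}\psi$, and the shift supplies $-\frac32\beta\delta\langle\psi\rangle^2$. Together they outweigh it.

*Proof.* We have $1\le a\le1+C\theta$, the function $H$ is comparable to $\phi^2$, and $\|g\|\le C\delta\|\psi\|$. Since $\tau\le\sqrt\tau$, the comparability of $E$ follows.

By (12), $|\dot X|\le C\theta$ and $\delta\dot X^2\le CD$. Thus $\Sigma:=\sigma+\dot X=c+O(\theta)$, and Lemma 2 applies. Since $|\tilde\Pi|+|S'|\le C(V'+w_x)\le C\theta$ and $|v-v_+|\le C\theta$, we have
$$\|\dot XV'\|+\|V'\psi\|+\|(V'+w_x)\phi\|\le C\sqrt{\theta D},\qquad \|f_i\|\le C\big(\sqrt{\theta D}+\rho\big). \tag{16}$$
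Write $\mathrm{Err}$ for any quantity bounded by $C\sqrt\theta\,D+C\rho(\sqrt E+\sqrt D)$.

*Step 1: the entropy.* Put $p(v|\tilde v)=P-p'(\tilde v)\phi$. Then $H_t=-P\phi_t-p(v|\tilde v)\tilde v_t$. Multiplying the equations (13) by $-P$, $\psi$ and $Q$ and adding gives
$$\eta_t+\big(\psi(P-Q)\big)_x+\frac{Q^2}\nu+p(v|\tilde v)\,\tilde v_t=-Pf_1+\psi f_2+Qf_3 .$$
Multiply by $a$ and integrate. Since $\tilde v_t=v^R_t-\Sigma V'$, $a_x=KV'$ and $a_t=-\Sigma KV'$, we obtain
$$\begin{aligned}
\frac d{dt}\int a\eta+\int a\Big(\frac{Q^2}\nu+v^R_t\,p(v|\tilde v)\Big)
={}&\delta\Big\langle a\Sigma\,p(v|\tilde v)-K(\Sigma\eta-\psi P)-a\dot X(P+\sigma\psi)\Big\rangle\\
&+\int\Big(a\,(Pr_1-\psi r_2+Qf_3)-KV'\psi Q\Big).
\end{aligned}$$
The last integral is $\mathrm{Err}$ by (16). Also $v_t^R=\hat v'(w)w_t\ge\kappa w_x$ by (9).

Set $z=P/c$. Taylor's formula gives
$$z=-(c+O(\theta))\phi,\qquad H=\big(\tfrac12+O(\theta)\big)z^2,\qquad c\,p(v|\tilde v)=(\beta+O(\theta))z^2 .$$
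In particular, $\Sigma\eta-\psi P\ge\frac c2(z-\psi)^2-C\theta(\phi^2+\psi^2)$. Using (12) and $Kc/2=11\beta$, we get
$$\frac d{dt}\int a\eta+\frac{\|Q\|^2}\nu+\kappa\int w_x\phi^2\le\beta\delta\Big[\langle z^2\rangle-11\langle(z-\psi)^2\rangle-\tfrac34\langle\psi\rangle\langle z+\psi\rangle\Big]+\mathrm{Err}. \tag{17}$$

*Step 2: the added term.* We first show that $g_t$ is small and contains no derivative of the perturbation. The second equation in (13) gives
$$(V'\psi)_t=\big(V'(Q-P)\big)_x+V'b,\qquad b=f_2-\frac{V''}{V'}\,(\Sigma\psi+Q-P).$$
(If $\delta=0$, then $g=0$ and (18) below is trivial.) Hence $\frac d{dt}\langle\psi\rangle=\langle b\rangle$. Differentiating $g=\int_{-\infty}^xV'\psi\,dx'-(V-v_m)\langle\psi\rangle$, we find
$$g_t=V'\big(Q-P+\Sigma\langle\psi\rangle\big)+Gb .$$
By Lemma 3 and $|V''|\le C\delta V'$, we have $\|Gb\|\le C\delta(\|f_2\|+\sqrt D)$. So (16) gives $\|g_t\|\le C(\sqrt{\theta D}+\rho)$. Lemma 3 also gives $\|g\|\le C\sqrt D$.

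Now test the third equation in (13) against $g$. Since $\int g\psi_x=-\int g_x\psi=-\delta\operatorname{Var}\psi$,
$$\frac d{dt}\,\frac\tau\mu\int gQ=-\delta\operatorname{Var}\psi-\frac1\nu\int gQ+\int\Big(gf_3+\frac\tau\mu g_tQ\Big).$$
The last integral is $\mathrm{Err}$. Young's inequality and Lemma 3 give
$$\frac{3\beta}\nu\|g\|\|Q\|\le\frac3{4\nu}\|Q\|^2+\frac{3\beta^2}\nu\|g\|^2\le\frac3{4\nu}\|Q\|^2+\frac32\beta\delta\operatorname{Var}\psi+\mathrm{Err}.$$
Therefore
$$\frac d{dt}\,\frac{3\beta\tau}\mu\int gQ\le\frac3{4\nu}\|Q\|^2-\frac32\beta\delta\operatorname{Var}\psi+\mathrm{Err}. \tag{18}$$

*Step 3: the sum.* Put $A=\langle\psi^2\rangle^{1/2}$ and $B=\langle(z-\psi)^2\rangle^{1/2}$. When we add (17) and (18), the terms in $\langle\psi\rangle^2$ cancel:
$$E'+\frac{\|Q\|^2}{4\nu}+\kappa\int w_x\phi^2\le\beta\delta\Big[\langle z^2\rangle-11B^2-\tfrac32A^2-\tfrac34\langle\psi\rangle\langle z-\psi\rangle\Big]+\mathrm{Err}.$$
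We have $\langle z^2\rangle\le(A+B)^2$ and $|\langle\psi\rangle\langle z-\psi\rangle|\le AB$. So the bracket is at most
$$-\tfrac12A^2+3AB-10B^2\le-\tfrac14A^2-B^2\le-\kappa\langle\phi^2+\psi^2\rangle .$$
Thus $E'+\kappa D\le\mathrm{Err}$. For small $\theta$, Young's inequality gives (14).

Integrating (14) and using Lemma 2, we bound the left side of (15) by
$$C\big(E(0)+\delta_R^{1/4}\sup\sqrt E+\delta_R^{5/4}\big).$$
Young's inequality now gives (15). ∎

When $\delta_R=0$ we have $\rho=0$, so $E$ is nonincreasing.

## 5. The derivative estimate

Put $Z=\|(\phi_x,\psi_x,Q_x)\|_{H^1}$.

**Proposition 5.** *Suppose that $\delta+\delta_R+\|(\phi,\psi,\sqrt\tau Q)\|_{H^2}\le\theta$ on $[0,T]$, where $\theta$ is sufficiently small. Then*
$$\sup_{[0,T]}\|(\phi,\psi,\sqrt\tau Q)\|_{H^2}^2+\int_0^T(D+Z^2)\,dt\le C\Big(\|(\phi,\psi,\sqrt\tau Q)(0)\|_{H^2}^2+\delta_R^{1/2}\Big). \tag{19}$$

*Proof.* Proposition 4 applies, since $\|f\|_{L^\infty}\le\|f\|_{H^1}$. Put $\alpha=-p'(v)$ and write the second equation in (13) as
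$$\psi_t-\alpha\phi_x-Q_x=\tilde f_2:=f_2-\tilde v_x\phi\int_0^1p''(\tilde v+y\phi)\,dy .$$
We treat (13) as a linear system with the single variable coefficient $\alpha$. By (11) and $v_t=u_x$,
$$\|\alpha-c^2\|_{L^\infty}+\|\alpha_t\|_{L^\infty}+\|\alpha_x\|_{H^1}+\|v_x\|_{H^1}\le C\theta. \tag{20}$$

*The forcing.* By (8) and (16), $\|\dot X(V',S')\|_{H^2}\le C\sqrt D$. By (11) and (16),
$$\|(\tilde v_x\phi,\tilde\Pi\phi)\|_{H^2}\le C\|\Lambda\phi\|+C\theta Z\le C\big(\sqrt D+\rho+\theta Z\big).$$
We also have the product rule $\|bf\|_{H^2}\le C(\|b\|_{L^\infty}+\|b_x\|_{H^1})\|f\|_{H^2}$. It shows that multiplication by $\int_0^1p''(\tilde v+y\phi)\,dy$ is bounded on $H^2$, and that $\|(v-v_+)Q\|_{H^2}\le C\theta(\sqrt D+Z)$. Hence
$$\|(f_1,\tilde f_2,f_3)\|_{H^2}\le CF,\qquad F:=\sqrt D+\rho+\theta Z. \tag{21}$$

*The energy.* Let
$$N=\frac12\sum_{k=1}^2\int\Big(\alpha(\partial_x^k\phi)^2+(\partial_x^k\psi)^2+\frac\tau\mu(\partial_x^kQ)^2\Big).$$
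Apply $\partial_x^k$ to the three equations and test against $\alpha\partial_x^k\phi$, $\partial_x^k\psi$ and $\partial_x^kQ$. For $k=2$ this is justified by Friedrichs mollification, as in the local theory. Apart from the forcing, the terms on the right are
$$\int\Big(\tfrac12\alpha_t(\partial_x^k\phi)^2-\alpha_x\,\partial_x^k\phi\,\partial_x^k\psi+\partial_x^k\psi\,[\partial_x^k,\alpha]\phi_x\Big).$$
The commutators are $\alpha_x\phi_x$ and $2\alpha_x\phi_{xx}+\alpha_{xx}\phi_x$. So these terms are $O(\theta Z^2)$ by (20), and (21) gives
$$N'+\frac1\nu\|Q_x\|_{H^1}^2\le CZF. \tag{22}$$

*The cross term.* Let $\zeta=\frac12\phi-\frac\tau\mu Q$ and $I=(\psi_x,\zeta)_{H^1}$. By (13), (20) and (21),
$$\zeta_t=-\tfrac12\psi_x,\qquad \psi_t=c^2\phi_x,\qquad \zeta_x=\tfrac12\phi_x,$$
each up to an error of $H^1$ norm at most $C(\|Q_x\|_{H^1}+F)$. In the last identity the error is also at most $CZ$. Therefore
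$$I'=(\psi_x,\zeta_t)_{H^1}-(\psi_t,\zeta_x)_{H^1}\le-\tfrac12\|\psi_x\|_{H^1}^2-\tfrac{c^2}2\|\phi_x\|_{H^1}^2+CZ\big(\|Q_x\|_{H^1}+F\big).$$
By Young's inequality,
$$I'+\kappa Z^2\le C\|Q_x\|_{H^1}^2+CZF. \tag{23}$$

*Conclusion.* We have $|I|\le C(N+E)$. Fix $\lambda>0$, independent of $\theta$, so small that $\lambda|I|\le\frac12(N+E)$ and that $C\lambda\le1/\nu$ for the constant in (23). Add $\lambda$ times (23) to (22). For small $\theta$, Young's inequality gives
$$(N+\lambda I)'+\kappa Z^2\le C(D+\rho^2).$$
Integrate in time, and use (15) and Lemma 2. ∎

## 6. Proof of the Theorem

**Global existence.** At $t=0$, the pair $(v^R,u^R)$ equals $(v_m,u_m)$ on $\mathbb R_+$. On $\mathbb R_-$ it differs from $(v_-,u_-)$ by $O(\delta_R)$, and only on an interval of length $C/\delta_R$. By (7), $(V,U)$ differs from its end states by $O(\sqrt\delta)$ in $L^2(\mathbb R_\pm)$. With (2) and (11), this gives
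$$\|(\phi,\psi,\sqrt\tau Q)(0)\|_{H^2}\le C\big(\varepsilon_0+\sqrt{\delta_0}\big).$$

Fix $\theta$ as in Proposition 5. Choose $\delta_0\le\theta/4$ and $\varepsilon_0$ so small that the initial squared norm and the right side of (19) are at most $\theta^2/16$. The hypothesis of Proposition 5 then holds initially. Whenever it holds on $[0,T]$, it holds there with $\theta/2$ in place of $\theta$. By continuity, it holds on the whole interval of existence.

In particular, $v$ stays close to $v_+$ and $\dot X$ is bounded. On bounded time intervals, the reference wave therefore stays at bounded $H^2$ distance from the fixed background of §3, and so does the solution. Hence the solution is global. Estimate (3) follows from (19) and $\delta\dot X^2\le CD$.

**Convergence.** For fixed $\tau$, the perturbation $Y=(\phi,\psi,Q)$ is bounded in $H^2$. By (13) and (21), $Y_t$ is bounded in $H^1$. So $\|Y_x\|^2$ is Lipschitz in time. It is also integrable by (19), and hence tends to zero. Thus
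$$\|Y\|_{L^\infty}^2\le2\|Y\|\|Y_x\|\to0,\qquad |\dot X|\le C\|\psi\|_{L^\infty}\to0 .$$

It remains to replace the smoothed fan by the exact one. We have $|w-W(x/s)|\le s^{-1/2}$. Also $W(x/s)-W(x/t)\to0$ uniformly, because $s/t\to1$ and $W$ is Lipschitz and constant near $\pm\infty$. Finally, $\Pi^R$ and $\mu(u^r)_x/v^r$ are both $O(1/t)$. This proves (4). ∎

## 7. Two complements

These are not needed above. They complete the comparison with [1].

### The shift of Guan and Hu

Let $\delta>0$. Since $U'=-\sigma V'$ and $p'<0$, the equation defining the shift $X_*$ in [1] has the form
$$\dot X_*=-\int b_*\,V'(y)\,\big(v-V(y)-v^R_*+v_m\big)\,dx,\qquad y=x-\sigma t-X_* .$$
Here $b_*$ lies between two positive constants, which may depend on $\delta$. The function $v^R_*$ is their smoothed fan, for which $v^R_*-v^r\to0$ uniformly. The right side is bounded and Lipschitz in $X_*$, so $X_*$ is global.

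Put $d=X_*-X$. By (4) and $\dot X\to0$,
$$\dot d=-\int b_*\,V'(y)\big(V(y+d)-V(y)\big)\,dy+o(1).$$
As $V$ is strictly increasing, the integral has the sign of $d$. For each $\epsilon>0$, it is bounded away from zero on $|d|\ge\epsilon$. Hence $d\to0$, and then $\dot d\to0$.

So (4) holds with $X_*$ in place of $X$, and $\dot X_*\to0$. The perturbation remains in $C([0,\infty);H^2)$, since translates of the profile differ by $H^2$ functions depending continuously on the translation.

### The relaxation limit

Fix the end states, let $\tau\to0$, and take data satisfying (2). The profiles converge to the Navier–Stokes profile, by (5), (7) and (8). The shifts are uniformly Lipschitz, so along a subsequence they converge locally uniformly. The reference waves then converge, with differences tending to zero in $C([0,T];H^2)$ for each $T$.

By (3), along a further subsequence $(\phi,\psi)$ converges weakly-$*$ in $L^\infty(0,\infty;H^2)$, and $Q$ converges weakly in $L^2(0,\infty;H^2)$. By (13), (19) and (21), $(\phi_t,\psi_t)$ is bounded in $L^2(0,\infty;H^1)$. The Arzelà–Ascoli theorem therefore gives locally uniform convergence of $(v,u)$ on $[0,\infty)\times\mathbb R$.

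We can now pass to the limit in $p(v)$ and $v\Pi$, while $\tau\Pi_t\to0$ in distributions. The limit satisfies $\Pi^0=\mu u^0_x/v^0$ and solves the Navier–Stokes equations with the limiting initial data. This is [1, Theorem 1.2], with the Sobolev convergence understood along subsequences and after subtracting the reference waves.
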